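# A short proof of the Morita theorem for decent tilting complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek proved that decent tilting complexes correspond to tensor-compatible pairs of derived equivalences between a ring and a topological ring. We give a direct proof. Both equivalences come from one bounded complex $P$ of free contramodules, as the inverses of $\operatorname{Hom}^\bullet(P,-)$ and $P\odot-$. The argument also works for unbounded complexes.

## 1. Introduction

Let $R$ be a ring. For $T\in D(\text{Mod-}R)$, let $\operatorname{Def}(T)$ be the class of all $X$ such that $\operatorname{Hom}(g,X)=0$ for every morphism $g$ of perfect complexes with $\operatorname{Hom}(g,T)=0$. A silting complex $T$ (see §2) is *decent* if
$$\operatorname{Hom}(T,X[n])=0\qquad\text{for all }X\in\operatorname{Def}(T)\text{ and }n\ne0 .$$
Since $\operatorname{Def}(T)$ contains all copowers $T^{(I)}$, such a complex is tilting. The *compact topology* on $\operatorname{End}(T)$ has as a base the left ideals $\{s: sf=0\}$, where $f\colon F\to T$ and $F$ is perfect.

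Let $S$ be a complete, separated topological ring with a base of open left ideals. Write $\mathsf{Ctra}$ for its right contramodules, $\mathsf{Disc}$ for its discrete left modules, and $\odot$ for the contratensor product.

**Theorem** (Hrbek [H, Theorem 6.2]). *The following are equivalent.*

**(i)** *There are triangle equivalences $\alpha\colon D^b(\text{Mod-}R)\to D^b(\mathsf{Ctra})$ and $\beta\colon D^b(R\text{-Mod})\to D^b(\mathsf{Disc})$, and a natural isomorphism in $D(\text{Mod-}\mathbb Z)$*
$$X\otimes_R^{\mathbf L}Y\;\cong\;\alpha X\odot^{\mathbf L}\beta Y. \tag{1}$$

**(ii)** *There is a decent tilting complex $T\in D(\text{Mod-}R)$ such that $\operatorname{End}(T)$, with the compact topology, is isomorphic to $S$ as a topological ring.*

### Previous work

The theory for compact tilting complexes is due to Rickard [R1, R2]. Positselski and Šťovíček [PS] obtained the contramodule equivalence for large tilting modules.

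The only proof of the full theorem that I know is Hrbek's. It has four stages.

1. It identifies the tilting and cotilting hearts. This uses purity in triangulated categories, pure-injectivity of cosilting complexes, and Laking's description of definable closures by derivators [L].
2. For a "good" copower of $T$, it compares derived functors with realization functors, using filtered enhancements [PV].
3. It returns from that copower to $T$ by topological Morita theory.
4. For the converse, it combines the forward implication with a reconstruction theorem for topological rings.

The sequel [HM] builds on these results.

### What is new

The proof below uses none of the tools just listed, and it constructs no hearts. It rests on three points.

- Decency is equivalent to an elementary condition on the finite subcomplexes of $T$ (Proposition 2).
- The *inverses* of $\alpha$ and $\beta$ can be written down without resolving their arguments, whether or not $T$ is good. One short lemma and its dual show that they are equivalences.
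- In the converse, both the topology and decency can be read off from (1) at $X=\alpha^{-1}S$.

The same proof gives a stronger conclusion.

**Supplement.** *Under (ii), there is a bounded complex $P$ of free contramodules, with dg endomorphism ring quasi-isomorphic to $R$, such that*
$$\operatorname{Hom}^\bullet(P,-)\colon D(\mathsf{Ctra})\to D(\text{Mod-}R),\qquad P\odot-\colon D(\mathsf{Disc})\to D(R\text{-Mod})$$
*are triangle equivalences. Their inverses satisfy (1) for all unbounded complexes.*

That unbounded equivalences exist was known from work of Virili. Their representation by explicit functors is left aside in [H]; see Remarks 4.8 and 5.5 there.

No result of [H] is used below. Arguments adapted from it are credited and given in full.

## 2. Conventions and background

**Contramodules.** We need only the following basic properties [PS, §§6.2, 7.2].

- $\mathsf{Ctra}$ is a cocomplete abelian category with projective generator $S$, and $\operatorname{Hom}(S,M)=M$.
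- The $I$-th copower of $S$ is the *free* contramodule $S[[I]]$ of families $(s_i)$ converging to zero. The morphism $S[[I]]\to S$ with components $g_i\in S$ is $(s_i)\mapsto\sum g_is_i$.
- The functor $-\odot N$ preserves coproducts, and $S\odot N=N$ as left $S$-modules.

The functor $\odot^{\mathbf L}$ is computed by a K-projective resolution of the first argument. For a bounded complex, this is an ordinary projective resolution.

Put $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The abelian category $\mathsf{Disc}$ has products, namely the largest discrete submodules of the ordinary products. The largest discrete submodule $W$ of $S^+$ represents $N\mapsto N^+$, so it is an injective cogenerator.

**Silting complexes.** In a triangulated category with copowers, let $\operatorname{tria}(X)$ be the triangulated subcategory generated by all $X^{(I)}$. It is closed under copowers. It is also closed under summands, because $Z^{(\mathbb N)}\cong Z_1\oplus Z^{(\mathbb N)}$ whenever $Z_1$ is a summand of $Z$. In particular, $K^b(\operatorname{Proj}R)=\operatorname{tria}(R)$, and each of its objects is isomorphic to a bounded complex of free modules.

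A complex $T\in K^b(\operatorname{Proj}R)$ is *silting* if $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a t-structure on $D(\text{Mod-}R)$. Here $T^{\perp_{>0}}$ consists of the $X$ with $\operatorname{Hom}(T,X[n])=0$ for $n>0$, and similarly for $\le 0$. We quote two general facts, both also used in [H].

**(S1)** *A complex $T\in K^b(\operatorname{Proj}R)$ is silting if and only if all $T^{(I)}$ lie in $T^{\perp_{>0}}$ and $\operatorname{tria}(T)=K^b(\operatorname{Proj}R)$* [AMV, Proposition 4.2; AH, Proposition 5.3].

**(S2)** *If $T$ is a silting complex, then $T^{\perp_{>0}}=\mathcal F^{\perp_{>0}}$ for a set $\mathcal F$ of perfect complexes* [MV, Theorem 3.6]. *In particular, $\operatorname{Def}(T)\subseteq T^{\perp_{>0}}$.*

Fact (S2) says that the positive-degree half of decency holds for every silting complex. It is used once, and it is not needed to construct the equivalences.

**Derived categories.** We use standard homological algebra, including two specific facts.

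- Restriction along a quasi-isomorphism of dg rings gives equivalences of the left and right derived categories, compatibly with $\otimes^{\mathbf L}$ [Y, Theorem 12.7.2].
- The module $R^+$ generates $D(R\text{-Mod})$ under shifts, cones and products, by the usual construction of K-injective resolutions [K, §3].

For complexes $X$ of right and $Y$ of left $R$-modules, put $\langle X,Y\rangle=H^0(X\otimes_R^{\mathbf L}Y)$. Adjunction gives
$$\operatorname{Hom}(X,Y^+)=\langle X,Y\rangle^+=\operatorname{Hom}(Y,X^+). \tag{2}$$
For $F$ perfect and $F^*=\mathbf R\operatorname{Hom}_R(F,R)$, we have
$$\langle X,F^*\rangle=\operatorname{Hom}(F,X),\qquad \langle F,X^+\rangle=\operatorname{Hom}(F,X)^+,\qquad \langle F,Y^I\rangle=\langle F,Y\rangle^I. \tag{3}$$

## 3. Finite subcomplexes

Let $T$ be a bounded complex of free right $R$-modules. It is the directed union of the subcomplexes $T_\lambda$ spanned by finitely many basis elements. These are perfect, and
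$$\langle T,Y\rangle=\varinjlim\langle T_\lambda,Y\rangle,\qquad \operatorname{Hom}(T,Y^+)=\varprojlim\operatorname{Hom}(T_\lambda,Y^+). \tag{4}$$
The second formula is the character dual of the first. Taking $Y=F^*$ in the first shows that every map from a perfect complex to $T$ factors through some $T_\lambda$. Thus the kernels $J_\lambda$ of $\operatorname{End}(T)\to\operatorname{Hom}(T_\lambda,T)$ form a base of the compact topology.

**Lemma 1.** *Every $\operatorname{End}(T)$-module $\langle T,Y\rangle$ is discrete for the compact topology. Conversely, every open left ideal contains the annihilator of an element of some $\langle T,Y\rangle$ with $Y$ bounded.*

*Proof.* An element coming from $\langle T_\lambda,Y\rangle$ is killed by $J_\lambda$. Conversely, $J_\lambda$ is the annihilator of the inclusion, viewed in $\operatorname{Hom}(T_\lambda,T)=\langle T,T_\lambda^*\rangle$. ∎

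For any complex $X$, complete the canonical map to a triangle
$$X\to X^{++}\to X'\to X[1].$$
For $F$ perfect, (2) and (3) give $\operatorname{Hom}(F,X^{++})=\operatorname{Hom}(F,X)^{++}$. An abelian group embeds in its double dual, so we get an exact sequence, natural in $F$:
$$0\to\operatorname{Hom}(F,X)\to\operatorname{Hom}(F,X^{++})\to\operatorname{Hom}(F,X')\to0. \tag{5}$$
It follows that $X\in\operatorname{Def}(T)$ implies $X^{++},X'\in\operatorname{Def}(T)$.

**Proposition 2.** *For a silting complex $T$, the following are equivalent.*

- **(a)** *$T$ is decent.*
- **(b)** *For every set $I$, the complex $T\otimes_R^{\mathbf L}(T^+)^I$ has cohomology only in degree $0$.*
- **(c)** *For each $n\neq0$, every map $F\to T$ with $F$ perfect factors as $F\xrightarrow{g}F_1\to T$, with $F_1$ perfect and $\operatorname{Hom}(g,T[n])=0$.*

*Proof.* (a)⇒(b). We have $(T^{(I)})^{++}\in\operatorname{Def}(T)$, and (2) gives
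$$H^{-n}\big(T\otimes_R^{\mathbf L}(T^+)^I\big)^+=\operatorname{Hom}\big(T,(T^{(I)})^{++}[n]\big). \tag{6}$$

(b)⇒(c). It suffices to treat an inclusion $T_\lambda\to T$. Put $Y=(T[n])^+$ and $I=\langle T_\lambda,Y\rangle$. Consider the diagonal element
$$(x)_{x\in I}\in\langle T_\lambda,Y\rangle^I=\langle T_\lambda,Y^I\rangle .$$
By (b), $\langle T,Y^I\rangle=0$. By (4), some inclusion $g\colon T_\lambda\to T_\mu$ therefore kills this element. This says that $\langle g,Y\rangle=0$, so $\operatorname{Hom}(g,T[n])=0$ by (3).

(c)⇒(b) and (a). Let $X\in\operatorname{Def}(T)$ and $n\ne0$. Factor $T_\lambda\to T$ through a map $g$ as in (c). Since $X^{++}\in\operatorname{Def}(T)$, we have $\operatorname{Hom}(g,X^{++}[n])=0$. So every map $T\to X^{++}[n]$ vanishes on every $T_\lambda$, and (4) gives
$$\operatorname{Hom}(T,X^{++}[n])=0 .$$
By (6), this proves (b).

It also shows that $\operatorname{Hom}(T,X'[n-1])\to\operatorname{Hom}(T,X[n])$ is onto. For $n<0$, iterate: for every $k\ge1$, the group $\operatorname{Hom}(T,X[n])$ is a quotient of $\operatorname{Hom}(T,X_k[n-k])$ with $X_k\in\operatorname{Def}(T)$.

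Suppose $T$ lies in degrees $[p,q]$. Then so does the cohomology of every object of $\operatorname{Def}(T)$, as we see by testing on the identity maps of the shifts of $R$. Hence $\operatorname{Hom}(T,X_k[n-k])=0$ once $n-k<p-q$. Thus $\operatorname{Hom}(T,X[n])=0$ for $n<0$. For $n>0$, this vanishing is (S2). ∎

The equivalence of (a) and (b) is a form of [H, Theorem 3.4], and the final dimension shift comes from there. Condition (c) replaces the purity theory. The diagonal element is a familiar device from the theory of Mittag-Leffler modules [RG].

The next proof adapts [H, Proposition 2.6] and [PS, Theorem 7.1].

**Lemma 3.** *Let $T$ be decent. Then $S=\operatorname{End}(T)$ is complete and separated. The assignment $T^{(I)}\mapsto S[[I]]$ is an equivalence from the category of copowers of $T$ to the category of free contramodules.*

*Proof.* For $X\in\operatorname{Def}(T)$, consider
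$$\rho_X\colon\operatorname{Hom}(T,X)\to\varprojlim\operatorname{Hom}(T_\lambda,X).$$
Since $\operatorname{Hom}(T,X'[-1])=0$, the sequence
$$0\to\operatorname{Hom}(T,X)\to\operatorname{Hom}(T,X^{++})\to\operatorname{Hom}(T,X')$$
is exact. It maps by $\rho$ to the inverse limit of the sequences (5) with $F=T_\lambda$, which is left exact. The middle map is bijective by (4), so $\rho_X$ is injective. The same applies to $\rho_{X'}$. A diagram chase now shows that $\rho_X$ is bijective.

For $X=T$, this bijection factors through the subgroup $\varprojlim S/J_\lambda$. So $S=\varprojlim S/J_\lambda$. For $X=T^{(I)}$ we get
$$\operatorname{Hom}(T,T^{(I)})=\varprojlim\big(\operatorname{Hom}(T_\lambda,T)^{(I)}\big)\subseteq S^I .$$
This subgroup consists of the families $(s_i)$ such that, for each $\lambda$, almost all $s_i$ lie in $J_\lambda$. It is therefore $S[[I]]$.

The composite of such a map with $(g_i)\colon T^{(I)}\to T$ is $\sum g_is_i$. Indeed, this can be checked on each $T_\lambda$, where the sum is finite. So the two categories have the same morphisms and the same composition. ∎

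## 4. Two formal lemmas

The first lemma is classical [KV, R1]. We include the usual proof.

**Lemma 4.** *Let $\mathcal B\subseteq K(\text{Mod-}R)$ be a full additive subcategory with $\operatorname{Hom}(B,B_1[n])=0$ for all $B,B_1\in\mathcal B$ and $n\ne0$. The inclusion extends to a triangle equivalence from $K^b(\mathcal B)$ to the triangulated subcategory generated by $\mathcal B$.*

*Proof.* Let $\widetilde{\mathcal B}$ be the dg category with the same objects and with morphism complexes $\tau^{\le0}\operatorname{Hom}_R^\bullet(B,B_1)$. It has dg functors to $\mathcal B$ and to complexes of $R$-modules, and both are quasi-isomorphisms on morphism complexes. Passing to pretriangulated hulls, that is, to finite twisted complexes [BK], gives triangle functors
$$K^b(\mathcal B)\longleftarrow H^0(\operatorname{pretr}\widetilde{\mathcal B})\longrightarrow K(\text{Mod-}R).$$
Both are bijective on morphisms between shifts of objects of $\mathcal B$, and these objects generate the middle category. So both functors are fully faithful, with essential image generated by $\mathcal B$. In particular, the left one is an equivalence. ∎

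The second lemma is a form of the dévissage in [K, §4]. Write $\operatorname{Loc}(G)$ for the subcategory generated by $G$ under shifts, cones and coproducts.

**Lemma 5.** *Let $\mathcal A$ be an abelian category with coproducts. Let $G$ be a complex of projectives such that a complex $M$ is acyclic if and only if $\operatorname{Hom}_K(G,M[n])=0$ for all $n$. Let $F\colon K(\mathcal A)\to\mathcal D$ be a triangle functor to a triangulated category with coproducts. Suppose that:*

1. *$F$ preserves coproducts of complexes of projectives;*
2. *$\operatorname{Hom}_K(G,M)\to\operatorname{Hom}(FG,FM)$ is bijective for every complex $M$;*
3. *$\operatorname{Loc}(FG)=\mathcal D$.*

*Then $F$ induces an equivalence $D(\mathcal A)\to\mathcal D$, and every complex has a K-projective resolution in $\operatorname{Loc}(G)$.*

*Proof.* By conditions 2 and 3, $FM=0$ exactly when $M$ is acyclic. So $F$ inverts exactly the quasi-isomorphisms.

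By condition 1, condition 2 remains true with $G$ replaced by any $Z\in\operatorname{Loc}(G)$. Hence $F$ is fully faithful on $\operatorname{Loc}(G)$. The essential image of $\operatorname{Loc}(G)$ is $\mathcal D$, by conditions 1 and 3.

Given $M$, choose $Z\in\operatorname{Loc}(G)$ with $FZ\cong FM$. This isomorphism lifts to a map $Z\to M$, which must be a quasi-isomorphism. All objects of $\operatorname{Loc}(G)$ are K-projective, since $G$ is. Thus $\operatorname{Loc}(G)\to D(\mathcal A)$ is also an equivalence. ∎

## 5. Proof of (ii)⇒(i) and of the Supplement

### Step 1. The two functors

Let $\mathcal P$ be the homotopy category of bounded complexes of free contramodules. Lemmas 3 and 4, with (S1), give a triangle equivalence
$$\Phi\colon\mathcal P\to K^b(\operatorname{Proj}R),\qquad \Phi S=T .$$
Being an equivalence, $\Phi$ preserves copowers. Choose $P$ with $\Phi P\cong R$. Then $\mathcal P=\operatorname{tria}(P)$.

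The dg ring $E=\operatorname{Hom}^\bullet(P,P)$ has cohomology $R$, in degree $0$. We use the quasi-isomorphisms $E\leftarrow\tau^{\le0}E\to R$ to identify the derived categories and derived tensor products of $E$ and $R$. Define
$$a=\operatorname{Hom}^\bullet(P,-)\colon K(\mathsf{Ctra})\to D(\text{Mod-}R),\qquad b=P\odot-\colon K(\mathsf{Disc})\to D(R\text{-Mod}),$$
where $E$ acts through $P$.

Both functors totalize double complexes with finitely many columns, one for each term of $P$. Recall:

$(*)$ A map of such double complexes induces a quasi-isomorphism of total complexes if it is a quasi-isomorphism on every row, or on every column.

Suppose $a$ preserves copowers of $S$. Then it preserves coproducts of free contramodules, and hence of their retracts. By $(*)$, it then preserves all coproducts of complexes of projectives. Dually, if $b$ preserves powers of $W$, it preserves all products of complexes of injectives.

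### Step 2. The functor $a$ is an equivalence

Apply Lemma 5 with $G=P$. The complex $P$ is K-projective, and it detects acyclicity because $S\in\operatorname{tria}(P)$. For $Z\in\mathcal P$ we have, naturally in $Z$,
$$H^n(aZ)=\operatorname{Hom}(P,Z[n])=H^n(\Phi Z).$$
So $a$ preserves copowers of $S$, which gives condition 1. Conditions 2 and 3 hold because $aP=E$ and $\operatorname{Hom}_K(P,M)=H^0(aM)$. Thus $a$ induces $D(\mathsf{Ctra})\simeq D(\text{Mod-}R)$.

Put $U=aS$. The functor $a$ takes $\operatorname{tria}(P)$ onto $\operatorname{tria}(R)$. Hence $a\Phi^{-1}$ is an autoequivalence of $K^b(\operatorname{Proj}R)$ taking $R$ to $R$ and $T$ to $U$. It preserves and reflects perfect complexes, since these form the thick subcategory generated by $R$.

The criterion (S1), condition (c) of Proposition 2, and the compact topology are all invariant under such an autoequivalence. So $U$ is a silting complex satisfying (c), and hence (b). Moreover, the compact topology on $\operatorname{End}(U)=S$ is the given topology.

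### Step 3. The tensor formula

Let $Z$ be a complex of contramodules and $N$ a complex of discrete modules. Evaluation gives a natural map
$$aZ\otimes_E^{\mathbf L}bN\longrightarrow\operatorname{Hom}^\bullet(P,Z)\otimes_E(P\odot N)\longrightarrow Z\odot N. \tag{7}$$
It is an isomorphism in $D(\text{Mod-}\mathbb Z)$ for $Z=P$. Its source and target preserve triangles and coproducts in $Z\in\operatorname{Loc}(P)$. So it is an isomorphism for all such $Z$. Taking $Z=S$ gives natural isomorphisms
$$H^n(U\otimes^{\mathbf L}bN)\cong H^n(N). \tag{8}$$
They are $S$-linear, by naturality in $Z$.

### Step 4. Objects in the image of $b$

**Claim.** *If $U\otimes^{\mathbf L}Y$ has cohomology only in degree $0$, then $Y\cong bV$, where $V=\langle U,Y\rangle$.*

The module $V$ is discrete by Lemma 1. Represent $Y$ by a K-projective dg $E$-module. For a free contramodule $Z$, put
$$\Psi(Z)=\operatorname{Hom}^\bullet(P,Z)\otimes_EY .$$
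Since $a$ preserves copowers of $S$, the complex $\Psi(S[[I]])$ has cohomology $V^{(I)}$, in degree $0$.

A morphism $S[[I]]\to S[[J]]$ with matrix $(s_{ji})$ induces the map $V^{(I)}\to V^{(J)}$ with the same matrix. To see this, compose with the coordinate injections and projections. The functor $-\odot V$ has the same description, so $H^0\Psi\cong-\odot V$. We obtain natural quasi-isomorphisms
$$\Psi(Z)\longleftarrow\tau^{\le0}\Psi(Z)\longrightarrow Z\odot V .$$

Apply these three additive functors to the terms of $P$ and totalize. The results are dg left $E$-modules. The two maps are $E$-linear by naturality, and they are quasi-isomorphisms by $(*)$. The left end is $\operatorname{Hom}^\bullet(P,P)\otimes_EY=Y$, and the right end is $P\odot V=bV$. This proves the Claim.

### Step 5. The functor $b$ is an equivalence

Put $C=U^+$. By condition (b) and the Claim, for each set $I$ we may identify $C^I$ with $bV_I$ for a discrete module $V_I$. For a complex $N$ of discrete modules, (8) gives maps
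$$\operatorname{Hom}_K(N,V_I)\xrightarrow{\ b\ }\operatorname{Hom}(bN,C^I)\xrightarrow{\langle U,-\rangle}\operatorname{Hom}_S(H^0N,V_I), \tag{9}$$
whose composite is $u\mapsto H^0(u)$.

The second map is injective. Indeed, (2) gives $\operatorname{Hom}(Y,C^I)=(\langle U,Y\rangle^+)^I$ naturally in $Y$, so a morphism $v\colon Y\to C^I$ is determined by $\langle U,v\rangle$.

If $N$ is a module, the composite in (9) is the identity, so both maps are bijective. Hence $\operatorname{Hom}_S(N,V_I)\cong(N^+)^I$ naturally, and $V_I\cong W^I$ is injective. The composite in (9) is therefore bijective for every complex $N$, and so is its first map.

We now apply the dual of Lemma 5 with $G=W$, which we identify with $V_I$ for a singleton $I$. Thus $bW=C$, and condition 2 has just been proved.

For condition 1, lift the projections $C^I\to C$ to maps $V_I\to W$. They exhibit $V_I$ as a power of $W$, because
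$$\operatorname{Hom}(N,V_I)=\operatorname{Hom}(bN,C^I)=\operatorname{Hom}(bN,C)^I=\operatorname{Hom}(N,W)^I .$$
So $b$ preserves powers of $W$, which suffices by Step 1.

For condition 3, dualize $R\in\operatorname{tria}(U)$. This puts $R^+$ in the triangulated subcategory generated by the powers of $C$. So $C$ generates $D(R\text{-Mod})$ under shifts, cones and products.

Thus $b$ induces $D(\mathsf{Disc})\simeq D(R\text{-Mod})$.

### Step 6. Conclusion

Put $\alpha=a^{-1}$ and $\beta=b^{-1}$. By Lemma 5, every complex of contramodules has a K-projective resolution in $\operatorname{Loc}(P)$. So (7) gives (1) for all unbounded complexes. This proves the Supplement.

The functors $a$ and $b$ preserve boundedness because $P$ is bounded. They reflect it by $H^n(M)=\operatorname{Hom}(U,aM[n])$ and (8), because $U\in K^b(\operatorname{Proj}R)$. Hence $\alpha$ and $\beta$ restrict to equivalences of the bounded derived categories. This proves (i). ∎

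## 6. Proof of (i)⇒(ii)

Put $T=\alpha^{-1}S$, and use $\alpha$ to identify the ring $\operatorname{End}(T)$ with $S$.

**$T$ is a tilting complex.** As in [H], we use Rickard's criterion [R1, Proposition 6.2]. Over an abelian category with coproducts and enough projectives, $X\in D^b$ is isomorphic to a bounded complex of projectives if and only if, for each $Y\in D^b$, we have $\operatorname{Hom}(X,Y[n])=0$ for $n\gg0$.

Necessity is clear. For sufficiency, let $Q$ be a projective resolution of $X$. Put $\Omega_n=\operatorname{coker}(Q^{-n-1}\to Q^{-n})$ and $Y=\bigoplus_n\Omega_n$. For large $n$, the canonical map $Q\to\Omega_n[n]$ is then null-homotopic, so the monomorphism $\Omega_n\to Q^{-n+1}$ splits. Truncating $Q$ there gives a bounded complex of projectives.

Thus $\alpha$ restricts to an equivalence from $K^b(\operatorname{Proj}R)$ to $K^b(\operatorname{Proj}\mathsf{Ctra})=\operatorname{tria}(S)$. This equivalence preserves copowers. Hence $\operatorname{tria}(T)=K^b(\operatorname{Proj}R)$, and $\operatorname{Hom}(T,T^{(I)}[n])=0$ for $n\ne0$. By (S1), $T$ is a tilting complex.

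**The topologies agree.** Formula (1) at $X=T$ gives natural isomorphisms
$$H^n(T\otimes_R^{\mathbf L}Y)\cong H^n(\beta Y). \tag{10}$$
They are $S$-linear, by naturality in $X$. As $Y$ ranges over bounded complexes, the modules $\langle T,Y\rangle$ are therefore exactly the modules that are discrete for the given topology of $S$.

By Lemma 1, a left ideal is open in the compact topology exactly when it contains the annihilator of an element of such a module. This also describes the open left ideals of the given topology, since an open left ideal $J$ is the annihilator of $1+J$ in the discrete module $S/J$.

**$T$ is decent.** Put $C=T^+$. For $N\in D^b(\mathsf{Disc})$, formulas (2) and (10) give natural isomorphisms
$$\operatorname{Hom}(N,\beta(C^I))\cong\big(\langle T,\beta^{-1}N\rangle^+\big)^I\cong\big(H^0(N)^+\big)^I\cong\operatorname{Hom}(N,W^I).$$
By Yoneda's lemma, $\beta(C^I)\cong W^I$ is concentrated in degree $0$. By (10), so is $T\otimes_R^{\mathbf L}C^I$. Proposition 2 shows that $T$ is decent. ∎
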